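\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\GG{\mathcal G}
\def\PP{\mathcal P}
\def\G{\Gamma}
\def\s{\sigma}
\def\f{\varphi}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\df{\operatorname{def}}
\def\pr{\noindent{\bf Proof:}\\ }
\def\HF{\hfill$\diamondsuit$\par\medskip}

\title{\bf Characterization of interpolation and extrapolation\\ for families of Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Calder\'on--Mityagin theorem for the whole scale of Lebesgue spaces. For an arbitrary growth $M(p)$, one has $g=Tf$ with $\|T\|_{L^p\to L^p}\lesssim M(p)$ for all $p$ if and only if each generalized small Lebesgue norm of $g$ is dominated by the corresponding norm of $f$. The constants are absolute. This determines all the pairs of spaces to which such bounds extrapolate. We also determine the orbits for a large class of families of $L^p\to L^q$ estimates with $p\le q$. The class contains all finite families, polygons of exponents with power blow-up at the sides, and bounds from small into Grand Lebesgue spaces. In all these cases positive operators generate the full orbit. The $K$-functional describes it when $q$ is monotone in $p$, and can fail to do so for three estimates otherwise.
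\end{abstract}

\tableofcontents

\section{Introduction. Main results}

Let $\Omega$ and $\Omega'$ be nonatomic $\s$-finite measure spaces, for instance open subsets of $\R^d$. We denote by $f_*$ the decreasing rearrangement of $|f|$, defined on $(0,\infty)$. If $\la$ is a weight on a set of exponents in $[1,\infty]$ and $\inf\la>0$, the $K$-functional of the Lebesgue scale is
\begin{equation}\label{eqK}
K(f,\la)=\inf\Big\{\sum_\nu\la(p_\nu)\|f_\nu\|_{p_\nu}:\ f=\sum_\nu f_\nu\ \hbox{ in }L^1+L^\infty\Big\}
\end{equation}
(see \cite{CJ,JM,AM}). For two exponents this is Peetre's functional. For infinitely many it is a generalized small Lebesgue norm. Indeed, when $|\Omega|=1$, the weight $\la(p+\eps)=\eps^{-\alpha/p'}$, $0<\eps<1$, gives the small Lebesgue space $L^{(p,\alpha}$, while $\sup_\eps\eps^{\alpha/p}\|f\|_{p-\eps}$ gives the Grand Lebesgue space $L^{p),\alpha}$ (see \cite{FK,DF}).

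Fiorenza, Formica, Gogatishvili, Kopaliani and Rakotoson \cite{FFGKR} identified real interpolation spaces between Grand, small and classical Lebesgue spaces. Many reiteration formulas followed (see for instance \cite{Do,FS,AFG}). Such formulas produce particular spaces on which an operator with known Lebesgue bounds must act. We want to find {\it all} these spaces. This amounts to describing the {\it orbit} of $f$, that is, the set of all $Tf$ where $T$ satisfies the given bounds.

For two bounds the answer is classical. It is due to Calder\'on \cite{Ca} and Mityagin \cite{Mi} for $(L^1,L^\infty)$, and to Lorentz and Shimogaki \cite{LS}, Cwikel \cite{Cw} and Sparr \cite{Sp} for $(L^p,L^q)$. Two estimates $L^{p_i}\to L^{q_i}$ were treated by Dmitriev \cite{Dm} for $p_i\le q_i$ and by Ovchinnikov \cite{Ov} in general. Infinitely many bounds are the subject of Yano's theorem \cite{Ya} and of the extrapolation theory of Jawerth and Milman \cite{JM}. That theory gives inequalities satisfied by $Tf$ and computes many extrapolation spaces, usually under regularity assumptions on the growth of the norms; see the survey \cite{AM}. We know of no earlier description of the orbit for a general growth, nor for three estimates in general position.

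\medskip
Let $M:[1,\infty]\to(0,\infty]$ be lower semicontinuous, as the function $p\mapsto\|T\|_{p\to p}$ always is when computed on simple functions. Assume that $M(p)<\infty$ for some finite $p$. Only the exponents with $M(p)<\infty$ are used below. Put
$$\Psi(u)=\min_p M(p)u^{1/p}.$$
Starting from $u_0=1$, choose $\dots<u_{-1}<u_0<u_1<\dots$ so that
$$\Psi\big(\sqrt{u_ku_{k+1}}\big)^2=2\,\Psi(u_k)\Psi(u_{k+1}).$$
If there is no solution at some step, the sequence ends with $\infty$ on the right, or with $0$ on the left. By Lemma \ref{l1d} there are exponents $p_k$ such that $M(p_k)u^{1/p_k}\le2\Psi(u)$ on $(u_k,u_{k+1})$.

\begin{theo}\label{t1}{\bf (Calder\'on--Mityagin theorem for the Lebesgue scale)}\\
Let $K(f,M)<\infty$, $g\in L^1+L^\infty$ and $f_*(\infty)=g_*(\infty)=0$. The following are equivalent.
\begin{enumerate}
\item $g=Tf$ for a linear operator $T$, bounded from the space normed by $K(\cdot,M)$ into $L^1+L^\infty$, such that $\|T\|_{L^p\to L^p}\le C\,M(p)$ for all $p$.
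\item $K(g,\la)\le C'\,K(f,M\la)$ for every weight $\la$.
\item $g_*\le C''\sum_kg_k$, where $g_k\ge0$ and, for all $0<t_0<t_1$,
$$\|g_k\|_{L^{p_k}(t_0,t_1)}\le M(p_k)\,\|f_*\|_{L^{p_k}(u_kt_0,\ u_{k+1}t_1)}.$$
\end{enumerate}
The best constants $C,C',C''$ are equivalent up to absolute factors, independent of $M$.
\end{theo}

We now allow different exponents in the domain and in the range. An {\it estimate} is a triple $\s=(p_\s,q_\s,M_\s)$ with $1\le p_\s\le q_\s\le\infty$ and $0<M_\s<\infty$.

\begin{defi}\label{d1}{\bf (Elementary family)}\\
Let $z_0,z_1,z_2\in\R^2$, and let $M_1,M_2:[0,1]\to(0,\infty]$ be lower semicontinuous and not identically infinite. Consider the triples $(p,q,M)$ given by
$$\Big(\frac1p,\frac1q\Big)=z_0+\theta_1z_1+\theta_2z_2,\qquad M=M_1(\theta_1)M_2(\theta_2)<\infty .$$
If they are all estimates, they form an elementary family. The vectors $z_1,z_2$ may vanish.
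\end{defi}

Throughout the paper, $\F$ is a union of $n$ elementary families. We exclude the trivial case where all $p_\s$ are infinite. Here are the main examples.
\begin{itemize}
\item Any $n$ estimates.
\item Estimates on a segment with arbitrary growth of the constants. Here $n=1$.
\item Estimates on a convex polygon with $M=\prod d_i^{-\gamma_i}$, where $\gamma_i\ge0$ and the $d_i$ are the distances to the lines carrying the sides. Each point of the polygon has a relative neighbourhood which is a parallelogram on which $M$ has the product form, up to a bounded factor. Finitely many of these cover the polygon.
\item Finitely many bounds $T:L^{(p,\alpha}\to L^{q),\beta}$ with $1<p<q<\infty$. Each of them is equivalent to the elementary family $\frac1r=\frac1p-\eps\theta_1$, $\frac1s=\frac1q+\eps\theta_2$, $\|T\|_{r\to s}\le C\theta_1^{-\alpha/p'}\theta_2^{-\beta/q}$, with $\eps$ small and fixed.
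\end{itemize}

For a weight $\la$ on $\F$ with $\inf\la>0$, we write $K_p(f,\la)$ for the functional \eqref{eqK} built with the terms $\la_\s\|\cdot\|_{p_\s}$. We write $K_q(g,\la)$ for the one built with $\la_\s\|\cdot\|_{q_\s}$. Let $\Sigma(\Omega)$ be the space normed by $K_p(\cdot,M)$. A bounded linear operator $T:\Sigma(\Omega)\to(L^1+L^\infty)(\Omega')$ is called {\it $C$-admissible} if
$$\|Tu\|_{q_\s}\le C\,M_\s\|u\|_{p_\s}\qquad\hbox{for all }\s\in\F,\ u\in L^{p_\s}.$$

In Section \ref{s3} we extract from $\F$ an explicit countable subfamily $\s_k=(p_k,q_k,M_k)$, called a {\it net}. If $\F$ consists of $n$ estimates, one can take $\F$ itself. For $J\subset(0,\infty)$ we put
$$I_k(J)=\Big\{s>0:\ M_k\,s^{1/p_k}t^{1/q_k'}\le4\min_{\s\in\F}M_\s s^{1/p_\s}t^{1/q_\s'}\ \hbox{ for some }t\in J\Big\}.$$

\begin{theo}\label{t2}{\bf (Orbits for a family of estimates)}\\
Let $f\in\Sigma(\Omega)$, $g\in(L^1+L^\infty)(\Omega')$ and $f_*(\infty)=g_*(\infty)=0$. The following are equivalent.
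\begin{itemize}
\item[(i)] $g=Tf$ for a $C_1$-admissible operator $T$.
\item[(ii)] $g_*=Sf_*$ for a $C_2$-admissible integral operator $S$ on $(0,\infty)$ with nonnegative kernel.
\item[(iii)] $g_*\le C_3\sum_kg_k$, where $g_k\ge0$ and, for every interval $J$,
$$\|g_k\|_{L^{q_k}(J)}\le M_k\|f_*\|_{L^{p_k}(I_k(J))}.$$
\item[(iv)] For every measurable $h\ge0$ and every countable cover of $(0,\infty)\times\{h>0\}$ by rectangles $I_\nu\times J_\nu$,
$$\int_0^\infty g_*h\le C_4\sum_\nu\ \inf_{\s\in\F}M_\s\|f_*\|_{L^{p_\s}(I_\nu)}\|h\|_{L^{q_\s'}(J_\nu)}.$$
\end{itemize}
The best constants are equivalent up to factors depending only on $n$.
\end{theo}

The description of all interpolation pairs follows at once.

\begin{coro}
Let $\Omega,\Omega'$ have finite measure, and let $X\subset\Sigma(\Omega)$ and $Y\subset L^1(\Omega')$ be linear spaces. Every admissible operator maps $X$ into $Y$ if and only if $Y$ contains each $g$ which satisfies (iii) for some $f\in X$.
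\end{coro}

We say that $\F$ is {\it monotone} if the numbers $\big(\frac1{p_\s}-\frac1{p_\tau}\big)\big(\frac1{q_\s}-\frac1{q_\tau}\big)$, for $\s,\tau\in\F$, are all nonnegative or all nonpositive. A family carried by a segment is monotone.

\begin{theo}\label{t3}
If $\F$ is monotone, the conditions of Theorem \ref{t2} are also equivalent to each of the following, with the same control of the constants.
\begin{itemize}
\item[(v)] $K_q(g,\la)\le C_5K_p(f,M\la)$ for every weight $\la$.
\item[(vi)] For all $\tau\in\F$ and $0<t_0<t_1<\infty$,
$$\|g_*\|_{L^{q_\tau}(t_0,t_1)}\le C_6K_p(f,M\la),\qquad\hbox{where }\ \la_\s=\max_{t\in\{t_0,t_1\}}t^{\frac1{q_\tau}-\frac1{q_\s}}.$$
\end{itemize}
\end{theo}

The monotonicity cannot be dropped.

\begin{theo}\label{t4}
Let $\F$ consist of the estimates $L^2\to L^2$, $L^1\to L^4$ and $L^\infty\to L^\infty$, with constants $1$. For every $C$ there are simple functions $f,g$ on $(0,\infty)$ which satisfy (v) with $C_5=1$, although no $C$-admissible operator maps $f$ to $g$.
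\end{theo}

We do not treat estimates with $q<p$. We also do not know whether (i), (ii) and (iv) remain equivalent for families which are not finite unions of elementary ones.

\section{Notations. Preliminary Lemmas}

We write $A\lesssim B$ if $A\le cB$ with $c$ depending only on $n$. Logarithms are in base $2$, and $A_i=[2^i,2^{i+1})$. We give the point $i\in\Z$ the mass $2^i$, so that for sequences
$$\|u\|_p=\Big(\sum_i2^i|u_i|^p\Big)^{1/p},\qquad\langle u,v\rangle=\sum_j2^ju_jv_j .$$
The functionals $K_p$, $K_q$ and the space $\Sigma(\Z)$ are defined as before. For $\s\in\F$ we set $\alpha_\s=1/p_\s$, $\beta_\s=1/q_\s'$, and
$$w_\s(u,v)=M_\s\|u\|_{p_\s}\|v\|_{q_\s'},\qquad \ell_\s(x,y)=\log M_\s+\alpha_\s x+\beta_\s y,$$
$$F=\inf_{\s\in\F}\ell_\s,\qquad D_\s=\ell_\s-F .$$
Each $D_\s$ is nonnegative and convex on $\R^2$, and is $1$-Lipschitz in each variable. A {\it product set} is a set $I\times J\subset\Z^2$, where $I$ and $J$ need not be intervals.

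The first lemma compares two estimates, uniformly in the exponents.

\begin{lem}\label{lcomp}
Let $I,J\subset\Z$ be finite. For $1\le p,r\le\infty$,
\begin{equation}\label{eqc0}
\|u\chi_I\|_r\le4\max_{i\in I}2^{(\frac1r-\frac1p)i}\ \|u\|_p .
\end{equation}
For $\s,\tau\in\F$,
\begin{equation}\label{eqc1}
w_\tau(u\chi_I,v\chi_J)\le16\,w_\s(\xi u,\eta v),
\end{equation}
where $\xi_i=\chi_I(i)\max_{j\in J}2^{(\ell_\tau-\ell_\s)(i,j)/2}$ and $\eta_j=\chi_J(j)\max_{i\in I}2^{(\ell_\tau-\ell_\s)(i,j)/2}$. In particular, if $\ell_\tau-\ell_\s\le m$ on $I\times J$, then
\begin{equation}\label{eqc2}
w_\tau(u\chi_I,v\chi_J)\le2^{m+4}\,w_\s(u\chi_I,v\chi_J).
\end{equation}
\end{lem}
\pr
Put $\delta=\frac1r-\frac1p$, $\mu=\max_{i\in I}\delta i$ and $e_i=\chi_I(i)2^{(\delta i-\mu)/2}\le1$. On $I$ we have
$$2^{i/r}u_i=2^\mu\, e_i\cdot(2^{i/p}e_iu_i).$$
If $\delta\le0$, we use the inclusion $\ell^p\subset\ell^r$. If $\delta>0$, we use H\"older's inequality and $\sum_ie_i^{1/\delta}\le\sum_{d\ge0}2^{-d/2}\le4$. In both cases
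$$\|u\chi_I\|_r\le4\cdot2^\mu\|eu\|_p,$$
which gives \eqref{eqc0}. Now apply this bound to both factors of $w_\tau$. We obtain $w_\tau(u\chi_I,v\chi_J)\le16\cdot2^{m}w_\s(eu,e'v)$ with $m=\max_{I\times J}(\ell_\tau-\ell_\s)$. Finally, $\xi=2^{m/2}e$ and $\eta=2^{m/2}e'$.\HF

The assumption $p\le q$ enters only through the next lemma.

\begin{lem}\label{lsum}
Let $\xi^r,\eta^r$ be nonnegative sequences with $\sum_r\xi^r\le A$ and $\sum_r\eta^r\le B$ pointwise. Then
$$\sum_rw_\s(\xi^ru,\eta^rv)\le AB\,w_\s(u,v).$$
\end{lem}
\pr
Write $p,q$ for $p_\s,q_\s$. The $\ell^p$ norm of $(\|\xi^ru\|_p)_r$ is at most $A\|u\|_p$, and the $\ell^{q'}$ norm of $(\|\eta^rv\|_{q'})_r$ is at most $B\|v\|_{q'}$. Since $q'\le p'$, H\"older's inequality gives the result.\HF

For $f,g$ as in Theorem \ref{t2} we set
$$a_i=f_*(2^i),\qquad c_j=g_*(2^j).$$

\begin{lem}\label{ldisc}
There are linear operators $P_f$ and $Q_f$ with $P_ff=a$ and $Q_fa=f$ such that, for all $p$,
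$$\|P_f\|_{L^p(\Omega)\to L^p(\Z)}\le2,\qquad\|Q_f\|_{L^p(\Z)\to L^p(\Omega)}\le1.$$
They are positive if $f\ge0$. The same holds for $g$ and $c$. Moreover, $a\chi_{[-R,R]}\to a$ in $\Sigma(\Z)$ as $R\to\infty$.
\end{lem}
\pr
By Ryff's theorem \cite[Chapter 2, Corollary 7.6]{BS}, there is a measure preserving map $\pi$ from the support of $f$ to that of $f_*$ such that $|f|=f_*\circ\pi$. Put $E_i=\pi^{-1}(A_i)$. Then $|f|\le a_i$ on $E_i$. If $a_i>0$, then $|E_{i-1}|=2^{i-1}$ and $|f|\ge a_i$ on $E_{i-1}$. Using only the indices with $a_i>0$, we set
$$(P_fu)_i=\frac{a_i}{2^{i-1}}\int_{E_{i-1}}\frac uf,\qquad Q_fu=\sum_iu_i\frac f{a_i}\chi_{E_i}.$$
These operators have the stated properties.

In particular $a=\sum a^\nu$ with $\sum M_{\s_\nu}\|a^\nu\|_{p_{\s_\nu}}<\infty$. Replacing $a^\nu$ by $a|a^\nu|/\sum_\mu|a^\mu|$, we may assume $0\le a^\nu\le a$. It suffices to show that the tails of each $a^\nu$ tend to zero in $\Sigma(\Z)$. This is clear if $p_{\s_\nu}<\infty$. Otherwise the right tail tends to zero in $L^\infty(\Z)$, because $f_*(\infty)=0$, and the left tail tends to zero in $L^p(\Z)$ for every finite $p$.\HF

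Let $\PP$ be the set of nonnegative matrices $S=(s_{ij})$ such that
$$S(u,v):=\sum_{i,j}s_{ij}u_iv_j\le w_\s(u,v)\qquad\hbox{for all }\s\in\F\hbox{ and }u,v\ge0 .$$
By monotone convergence it is enough to test finitely supported $u,v$. We put
$$N(u,v)=\sup_{S\in\PP}S(u,v).$$
All our criteria will be reduced to the following one.

\begin{lem}\label{lsep}
Assume that
\begin{equation}\label{eqD}
\langle c,b\rangle\le C\,N(a,b)
\end{equation}
whenever $b$ is positive on a finite interval $Y\subset\Z$ and zero elsewhere. Then (i) and (ii) hold with $C_1=C_2=2C$.
\end{lem}
\pr
Each $S\in\PP$ defines a $1$-admissible operator on $\Z$, namely $(Su)_j=2^{-j}\sum_is_{ij}u_i$. We have
\begin{equation}\label{eqS}
S(u,b)\le K_p(u,M)\sup_{1\le r\le\infty}\|b\|_r.
\end{equation}
Hence \eqref{eqD} extends by continuity to all finitely supported $b\ge0$.

The set $\PP$ is convex and compact for entrywise convergence. By \eqref{eqS} and the last statement of Lemma \ref{ldisc}, each map $S\mapsto(Sa)_j$ is continuous on $\PP$. Therefore
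$$\{d\in\R^\Z:\ d\le C\,Sa\hbox{ for some }S\in\PP\}$$
is closed and convex. If $c$ were not in this set, it would be strictly separated from it by a finitely supported sequence $b$. Such a $b$ is necessarily nonnegative, and this contradicts \eqref{eqD}.

So $c\le C\,Sa$ for some $S\in\PP$. Multiplying the rows of the operator $S$ by numbers in $[0,1]$, we get $c=C\,Sa$. We then take $C\,Q_gSP_f$ in (i) and $C\,Q_{g_*}SP_{f_*}$ in (ii).\HF

\noindent{\bf Remarks on the method}\\
We cover the plane by convex cells, on each of which a single estimate is almost the best one. On each cell we construct an extremal positive operator by cutting at the places where a local norm of $f$ doubles. This kind of discretization is familiar from the theory of couples (see \cite{Ja,Ov}). The main points are then to add these operators with no loss in the number of cells (Section \ref{s4}), to localize an operator which is not positive (Section \ref{s5}), and to find one partition of the range which suits all the cells at once (Section \ref{s6}).

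\section{The cells associated with a family of estimates}\label{s3}

We start in one variable. Let $M:[0,1]\to(0,\infty]$ be lower semicontinuous and not identically infinite, and let
$$\f(u)=\min_\theta\big(\log M(\theta)+\theta u\big),\qquad u\in\R.$$
This function is concave and $1$-Lipschitz. The {\it defect} of an interval $U=[u,u']$ is
$$\df U=2\f\Big(\frac{u+u'}2\Big)-\f(u)-\f(u')\in\big[0,|U|\big].$$
The defect is superadditive. Indeed, subtract $\f$ from one of its supporting lines at the midpoint of $U$. The total variation of the difference is $\df U$ on $U$, and is at least $\df U'$ on any subinterval $U'$. For an arbitrary interval we define the defect as the supremum over its compact subintervals.

Starting from $0$ and moving in both directions, we divide $\R$ into consecutive intervals $U_\nu$ of defect $1$. In either direction the process may end with a half-line of defect at most $1$.

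\begin{lem}\label{l1d}
There are $\theta_\nu\in[0,1]$ such that the nonnegative functions
$$e_\nu(u)=\log M(\theta_\nu)+\theta_\nu u-\f(u)$$
satisfy $e_\nu\le1$ on $U_\nu$. For any such choice, an interval of defect at most $14$ meets $\{e_\nu\le6\}$ for at most $\kappa_0$ indices $\nu$, where $\kappa_0$ is an absolute constant.
\end{lem}
\pr
If $U_\nu=[u,u']$, let $\theta_\nu$ realize the minimum at the midpoint. Then $e_\nu(u)+e_\nu(u')=\df U_\nu\le1$, and $e_\nu\le1$ on $U_\nu$ by convexity. If $U_\nu$ is a half-line, do this on an exhausting sequence of compact subintervals and take a cluster point of the resulting $\theta$'s. Lower semicontinuity preserves the inequality.

The set $\{e_\nu\le6\}$ is an interval which contains $U_\nu$ and has defect at most $12$. By superadditivity it contains at most $12$ of the bounded intervals $U_\mu$. Likewise, an interval of defect at most $14$ contains at most $14$ of them. If the two intervals meet, $\nu$ therefore lies in a range of bounded length.\HF

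Let $\E$ be one of the elementary families forming $\F$, and let $F_\E=\inf_{\s\in\E}\ell_\s$. There are linear forms $\zeta_0,\zeta_1,\zeta_2$ on $\R^2$ such that
$$F_\E=\zeta_0+\f_1\circ\zeta_1+\f_2\circ\zeta_2,$$
where $\f_1,\f_2$ are associated with the two functions of Definition \ref{d1}. Apply Lemma \ref{l1d} to each of them. For $k=(\E,\nu_1,\nu_2)$, let $\s_k\in\E$ be the estimate with parameters $(\theta^1_{\nu_1},\theta^2_{\nu_2})$. If $z_2=0$ and the second factor equals $1$, the index $\nu_2$ is omitted.

These $\s_k$ form the net. We write $\ell_k,D_k,w_k,\dots$ for $\ell_{\s_k},D_{\s_k},w_{\s_k},\dots$, and we define the convex {\it cells}
$$\G_k=\{D_k\le2\}\subset\G_k^*=\{D_k\le6\}.$$
The next proposition contains all that we shall use about the net. It is obvious, with $\kappa=n$, when $\F$ consists of $n$ estimates and is taken as its own net.

\begin{propo}\label{ppack}
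The cells $\G_k$ cover $\R^2$. There is an integer $\kappa\lesssim1$ such that, for every $\s\in\F$, every line $\Lambda$ and every $m\ge0$, the set $\Lambda\cap\{m\le D_\s\le m+1\}$ meets at most $\kappa$ of the cells $\G_k^*$.
\end{propo}
\pr
For $k=(\E,\nu_1,\nu_2)$ we have
\begin{equation}\label{eqe}
\ell_k-F_\E=e^1_{\nu_1}\circ\zeta_1+e^2_{\nu_2}\circ\zeta_2 .
\end{equation}
At each point $F=F_\E$ for some $\E$, and the first statement follows.

Now fix $\E$. Let $z\in\Lambda\cap\G_k^*$ satisfy $m\le D_\s(z)\le m+1$. At this point $F\le F_\E\le\ell_k\le F+6$. So both terms in \eqref{eqe} are at most $6$, and $z$ belongs to
$$\Lambda\cap\{m-6\le\ell_\s-F_\E\le m+1\}.$$
By convexity, this set is the union of at most two intervals. On such an interval $\Lambda'$, the defect of $F_\E$ is at most $14$. On each segment, this defect is the sum of the nonnegative defects of $\f_1\circ\zeta_1$ and $\f_2\circ\zeta_2$. Thus $\zeta_i(\Lambda')$ has defect at most $14$ for $\f_i$, and it meets $\{e^i_{\nu_i}\le6\}$ when $z\in\Lambda'$. By Lemma \ref{l1d} we can take $\kappa=2n\kappa_0^2$.\HF

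In particular, each point lies in at most $\kappa$ cells $\G_k^*$.

\section{Construction of positive operators}\label{s4}

In this section $a$ is any nonnegative element of $\Sigma(\Z)$, $Y\subset\Z$ is a finite interval, and $b\ge0$ is supported in $Y$. For a product set we abbreviate
$$w_\s(I\times J)=w_\s(a\chi_I,b\chi_J).$$

Let $\G\subset\R^2$ be convex. For $j\in Y$ and $J\subset Y$ put
$$V_j=\{i\in\Z:(i,j)\in\G\},\qquad I_J=\bigcup_{j\in J}V_j .$$
The $V_j$ are intervals, and
\begin{equation}\label{eqV}
V_j\cap V_{j''}\subset V_{j'}\qquad\hbox{for }j<j'<j''.
\end{equation}
We divide $\{j\in Y:V_j\ne\emptyset\}$ into intervals called {\it runs}. A run starts at the first unused $j$, and it is extended for as long as its sets $V_j$ have a common point. For a run $J$, the rectangle $I_J\times J$ is called a {\it box} of $\G$. The boxes cover $\G\cap(\Z\times Y)$.

\begin{lem}\label{lbox}
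Each integer belongs to $I_J$ for at most two runs $J$. If an affine function $\ell$ satisfies $m\le\ell\le m'$ on $\G$, then $2m-m'\le\ell\le2m'-m$ on every box of $\G$.
\end{lem}
\pr
Suppose that $i\in I_J\cap I_{J''}$ and that a run $J'$ lies between $J$ and $J''$. By \eqref{eqV}, $i\in V_j$ for all $j\in J'$ and also for $j=\max J'+1$. So $J'$ could have been extended, a contradiction.

Next let $(i,j)\in I_J\times J$. Take $x\in\bigcap_{j'\in J}V_{j'}$, and take $j_0\in J$ with $i\in V_{j_0}$. Then $\ell(i,j)=\ell(i,j_0)+\ell(x,j)-\ell(x,j_0)$, and the three points on the right lie in $\G$.\HF

A box need not be contained in $\G$. After a subdivision depending on $a$, its contribution is nevertheless carried by product sets which lie inside $\G$.

\begin{lem}\label{lone}
Let $\tau\in\F$, and assume that $\|a\chi_{V_j}\|_{p_\tau}<\infty$ for all $j\in Y$. There are a partition $\GG$ of the runs into intervals, and finite product sets $I^r\times J^r\subset\G$, such that
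$$\sum_{G\in\GG}w_\tau(I_G\times G)\le32\sum_rw_\tau(I^r\times J^r),\qquad\sum_r\chi_{I^r}\le8,\qquad\sum_r\chi_{J^r}\le1 .$$
\end{lem}
\pr
We work in a single run, with common point $x$. Put
$$V_j^-=V_j\cap(-\infty,x],\quad V_j^+=V_j\cap[x,\infty),\quad\rho_j^\pm=\|a\chi_{V_j^\pm}\|_{p_\tau},\quad\rho_j=\max(\rho_j^-,\rho_j^+).$$
For each sign, the sets $V_j^\pm$ are totally ordered by inclusion. By \eqref{eqV}, the sets $\{j:\rho_j^\pm>t\}$ are then intervals. Hence
$$Y_m=\{j:2^{m-1}<\rho_j\le2^m\},\qquad m\in\Z,$$
is a disjoint union of at most four intervals $G$. For these intervals, $\|a\chi_{I_G}\|_{p_\tau}\le2^{m+1}$. We put them in $\GG$, together with the intervals forming $\{j:\rho_j=0\}$, which contribute nothing.

Split $Y_m$ into $Y_m^-$ and $Y_m^+$ in such a way that $\rho_j=\rho_j^\pm$ on $Y_m^\pm$. Fix a sign $\eps$ with $Y_m^\eps\neq\emptyset$. Let $U_m$ be the smallest of the sets $V_j^\eps$, $j\in Y_m^\eps$. Let $U_m'$ be the largest of the sets $V_j^\eps$ of the run with $\rho_j^\eps\le2^{m-2}$, or the empty set if there is none. By the triangle inequality,
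$$\|a\chi_{U_m\setminus U_m'}\|_{p_\tau}>2^{m-2}.$$
Choose a finite set $I_m^\eps\subset U_m\setminus U'_m$ on which $a$ has norm at least $2^{m-2}$. Then $I_m^\eps\times Y_m^\eps\subset\G$, and
$$\sum_{G\subset Y_m}w_\tau(I_G\times G)\le4\cdot2^{m+1}M_\tau\|b\chi_{Y_m}\|_{q_\tau'}\le32\sum_\eps w_\tau(I_m^\eps\times Y_m^\eps).$$
We have $U_m\subset U'_{m'}$ for $m'\ge m+2$. So, for a given run and a given sign, each integer lies in at most two of the sets $I_m^\eps$. Lemma \ref{lbox} now gives the bound $8$.\HF

Let $L$ range over the nonempty sets of indices of the net such that
$$\G_L^*=\bigcap_{k\in L}\G_k^*\ne\emptyset.$$
Each such $L$ has at most $\kappa$ elements. Fix $k(L)\in L$, and apply Lemma \ref{lone} with $\G=\G^*_L$ and $\tau=\s_{k(L)}$. Its hypothesis holds. Indeed $\ell_\tau-\ell_\s\le6$ on $V_j\times\{j\}$ for every $\s$, so \eqref{eqc2} gives $M_\tau\|a\chi_{V_j}\|_{p_\tau}\le2^{10+|j|}K_p(a,M)$.

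We call the resulting partition $\GG_L$, or $\GG_k$ when $L=\{k\}$. For $G\in\GG_L$, the interval $I_G$ always refers to $\G_L^*$. We set
$$W(a,b)=\sum_L\sum_{G\in\GG_L}w_{k(L)}(I_G\times G).$$

\begin{propo}\label{plow}
One has $W(a,b)\lesssim N(a,b)$.
\end{propo}
\pr
Enumerate as $I^r\times J^r$ the product sets given by Lemma \ref{lone} for all $L$, and let $k_r$ be the corresponding $k(L)$. Let $\f_r$ be a positive functional on $L^{p_{k_r}}(\Z)$, of norm at most one and supported in $I^r$, which norms $a\chi_{I^r}$. Define $\psi_r$ in the same way for $b\chi_{J^r}$ in $L^{q'_{k_r}}(\Z)$. Put
$$S(u,v)=\sum_rM_{k_r}\f_r(u)\psi_r(v).$$
Then $W(a,b)\le32\,S(a,b)$. It remains to prove that $S\lesssim w_\s$ for every $\s\in\F$.

On $I^r\times J^r$ we have $\ell_{k_r}-\ell_\s\le6-D_\s$. By \eqref{eqc1}, the $r$-th term of $S(u,v)$ is at most $2^{10}w_\s(\xi^ru,\eta^rv)$, where
$$\xi^r_i=\chi_{I^r}(i)\max_{j\in J^r}2^{-D_\s(i,j)/2},\qquad\eta^r_j=\chi_{J^r}(j)\max_{i\in I^r}2^{-D_\s(i,j)/2}.$$
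Fix $i$ and an integer $m\ge0$. Suppose that $i\in I^r$ and that $\min_{j\in J^r}D_\s(i,j)\in[m,m+1]$. Then every $\G_k^*$, with $k$ in the corresponding $L$, meets $(\{i\}\times\R)\cap\{m\le D_\s\le m+1\}$. By Proposition \ref{ppack} there are at most $2^\kappa$ such sets $L$, and each of them gives at most $8$ indices $r$. Therefore
$$\sum_r\xi_i^r\le8\cdot2^\kappa\sum_{m\ge0}2^{-m/2}\lesssim1 .$$
In the same way $\sum_r\eta^r_j\lesssim1$. Lemma \ref{lsum} ends the proof.\HF

\section{Characterization of the orbits}\label{s5}

The rectangles $I_G\times G$, for $G\in\GG_k$ and all $k$, cover $\Z\times Y$. By positivity, for every $E\subset Y$,
\begin{equation}\label{eqcover}
N(a,b\chi_E)\le\sum_k\sum_{G\in\GG_k}w_k\big(I_G\times(G\cap E)\big).
\end{equation}
For a matrix which is not positive a cover is not enough, since the restriction of a bounded matrix to a subset may be unbounded. We shall use the other estimates to control what lies outside a given cell.

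\begin{propo}\label{pup}
Let $B$ be a bilinear form on finitely supported sequences such that $|B(u,v)|\le w_\s(u,v)$ for all $\s\in\F$. Then, for all finitely supported $a,b\ge0$,
$$|B(a,b)|\lesssim N(a,b).$$
\end{propo}
\pr
Let $X$ and $Y$ be finite intervals containing the supports of $a$ and $b$. All subsets of $\Z^2$ below, including the boxes, are intersected with $X\times Y$. If $(t_{ij})$ is the matrix of $B$, put
$$B[E]=\sum_{(i,j)\in E}t_{ij}a_ib_j.$$
This set function is additive, and $|B[R]|\le w_\s(R)$ for every product set $R$ and every $\s$.

\medskip\noindent{\it Step 1. The exterior of a cell.}
Fix $k$. For each index $l$ and each integer $m\ge4$, consider the convex set
$$\G_l\cap\{m\le\ell_k-\ell_l\le m+1\}\ \subset\ \{m\le D_k\le m+3\}.$$
Let $\mathcal B_{k,m}$ be the collection of the boxes of these sets, for all $l$. Only finitely many of all these boxes are nonempty. By Proposition \ref{ppack} and Lemma \ref{lbox},
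\begin{equation}\label{eqov}
\sum_{I\times J\in\mathcal B_{k,m}}\chi_I\le6\kappa,\qquad\sum_{I\times J\in\mathcal B_{k,m}}\chi_J\le3\kappa .
\end{equation}
On such a box, Lemma \ref{lbox} gives $D_k\ge\ell_k-\ell_l\ge m-1$. Hence, by \eqref{eqc2}, every product set $R$ contained in it satisfies
\begin{equation}\label{eqgain}
|B[R]|\le w_l(R)\le2^{5-m}w_k(R).
\end{equation}
Let $E_k$ be the complement of the union of the boxes of all the $\mathcal B_{k,m}$, $m\ge4$. These boxes do not meet $\G_k$, and they cover the points where $D_k>6$. Thus, within $X\times Y$,
$$\G_k\subset E_k\subset\G_k^*.$$

\medskip\noindent{\it Step 2. Intersections.}
Put $E_L=\bigcap_{k\in L}E_k$. We claim that for every product set $R$,
\begin{equation}\label{eqEL}
|B[R\cap E_L]|\lesssim\sum_{k\in L}w_k(R).
\end{equation}
To prove it, we partition the complement of $E_L$ into product sets.

A family of intervals with overlap at most $6\kappa$ splits into $6\kappa$ disjoint families. So, by \eqref{eqov}, each $\mathcal B_{k,m}$ splits into $6\kappa$ classes in which the sides $I$ are pairwise disjoint. Enumerate the classes, for all $k\in L$, in order of increasing $m$. A class of level $m$ gets a number $t\le6\kappa^2m$.

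We cut the sides $I$, one class after another, so that any two pieces are nested or disjoint. Suppose this is done for the first $t-1$ classes. Each integer then lies in at most $t-1$ pieces. Let $I=[x,y]$ be a side from the $t$-th class. Cut it just after the right end of each earlier piece containing $x$, and just before the left end of each earlier piece containing $y$. This gives at most $2t$ pieces.

An earlier piece containing $x$ or $y$ either contains a given new piece or is disjoint from it. Any other earlier piece which meets $I$ lies in a single new piece. Indeed, if it straddled a cut, it would contain the earlier piece which produced that cut, and so it would contain $x$ or $y$. This completes the induction.

Each box $I\times J$ of level $m$ is now cut into at most $12\kappa^2m$ sets $I'\times J$. Order all these sets by decreasing length of $I'$, and remove from each one the preceding ones. The first side of a preceding set either contains $I'$ or is disjoint from it. So what remains is a product set $I'\times J'$. These remainders partition the complement of $E_L$. From \eqref{eqgain}, \eqref{eqov} and Lemma \ref{lsum} we get
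$$|B[R\setminus E_L]|\lesssim\sum_{k\in L}\sum_{m\ge4}m2^{-m}\sum_{R'\in\mathcal B_{k,m}}w_k(R\cap R')\lesssim\sum_{k\in L}w_k(R).$$
Since $|B[R]|\le w_k(R)$, this proves \eqref{eqEL}.

\medskip\noindent{\it Step 3. Summation.}
The disjoint rectangles $I_G\times G$, $G\in\GG_L$, cover $E_L$. For $k\in L$ we have $|\ell_k-\ell_{k(L)}|\le6$ on $\G_L^*$. By Lemma \ref{lbox}, $|\ell_k-\ell_{k(L)}|\le18$ on these rectangles. Therefore \eqref{eqEL} and \eqref{eqc2} give
$$|B[E_L]|\lesssim\sum_{G\in\GG_L}w_{k(L)}(I_G\times G).$$
The sets $E_k$ cover $X\times Y$, and only finitely many of them are nonempty. By the inclusion-exclusion formula and Proposition \ref{plow},
$$|B(a,b)|\le\sum_L|B[E_L]|\lesssim W(a,b)\lesssim N(a,b).$$
\ \HF

\noindent{\bf Proof of Theorem \ref{t2}}\\
Suppose that (ii) holds, and let $S(t,s)$ be the kernel. Given a cover by rectangles, positivity gives
$$\int g_*h\le\sum_\nu\int_{J_\nu}h\,S(f_*\chi_{I_\nu}),$$
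and (iv) follows from H\"older's inequality. Next, $s\in I_k(\{t\})$ means exactly that $(\log s,\log t)\in\G_k$. Since the cells cover the plane, the functions
$$g_k(t)=C_2^{-1}\int_{I_k(\{t\})}S(t,s)f_*(s)\,ds$$
satisfy $g_*\le C_2\sum g_k$. On an interval $J$ we have $g_k\le C_2^{-1}S(f_*\chi_{I_k(J)})$. This gives (iii).

By Lemma \ref{lsep}, it remains to show that each of (i), (iii) and (iv) implies \eqref{eqD}. Let $a_i=f_*(2^i)$ and $c_j=g_*(2^j)$, and fix $Y$ and $b$.

Assume (i). The operator $T'=P_gTQ_f$ is $2C_1$-admissible on $\Z$, and $T'a=c$. By Proposition \ref{pup},
$$\big|\big\langle T'(a\chi_{[-R,R]}),b\big\rangle\big|\lesssim C_1N(a,b).$$
Letting $R\to\infty$ and using Lemma \ref{ldisc}, we obtain \eqref{eqD}.

For the other two conditions, the Lipschitz property of $D_k$ shows that
\begin{equation}\label{eqround}
s\in A_i,\quad t\in A_{j-1},\quad s\in I_k(\{t\})\quad\Longrightarrow\quad(i,j)\in\G_k^*.
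\end{equation}
We also recall that $f_*\le a_i$ on $A_i$ and $g_*\ge c_j$ on $A_{j-1}$.

Assume (iii), and let $c^k_j$ be the mean of $g_k$ on $A_{j-1}$. Then $c\le C_3\sum_kc^k$. By \eqref{eqround}, $c^k$ vanishes on $Y$ outside the intervals of $\GG_k$, and
$$\|c^k\chi_G\|_{q_k}\le2M_k\|a\chi_{I_G}\|_{p_k}\qquad\hbox{for }G\in\GG_k.$$
Hence $\langle c,b\rangle\le2C_3W(a,b)$.

Assume (iv), and take $h=\sum_jb_j\chi_{A_{j-1}}$. By \eqref{eqround}, the rectangles
$$\Big(\bigcup_{i\in I_G}A_i\Big)\times\Big(\bigcup_{j\in G}A_{j-1}\Big),\qquad G\in\GG_k,\quad k\hbox{ arbitrary},$$
cover $(0,\infty)\times\{h>0\}$. Hence $\langle c,b\rangle\le2\int g_*h\le2C_4W(a,b)$.

In both cases Proposition \ref{plow} gives \eqref{eqD}.\HF

\section{The monotone case. The $K$-functional of the Lebesgue scale}\label{s6}

Each cell has its own partition $\GG_k$ of a part of $Y$. To use (vi), we need one cover of $Y$ which is compatible with all these partitions. We first refine them.

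\begin{lem}\label{lblock}
Let $b$ be positive on a finite interval $G\subset\Z$, and let $1\le r\le\infty$. Put $\rho(E)=\|b\chi_E\|_r$. Then $G$ can be partitioned into intervals $Z$, called blocks, with the following properties.
\begin{enumerate}
\item $\sum_Z\rho(Z)\le7\rho(G)$.
\item For each block $Z$ there are sets $Z^-,Z^+\subset G$ such that
$$\max Z^-\le\min Z,\qquad\min Z^+\ge\max Z,\qquad\rho(Z^\pm)\ge\tfrac14\rho(Z),$$
and such that $\widehat Z=Z^-\cup Z\cup Z^+$ is an interval made of at most $9$ blocks.
\end{enumerate}
\end{lem}
\pr
We may assume $\rho(G)=1$. For $s\ge1$, let $x_s$ be the smallest $x\in G$ with $\rho(G\cap(-\infty,x])\ge2^{-s}$. Let $y_s$ be the largest $y\in G$ with $\rho(G\cap[y,\infty))\ge2^{-s}$. The triangle inequality gives $x_1\le y_1$, so
$$\dots\le x_2\le x_1\le y_1\le y_2\le\dots,$$
and these points eventually coincide with the ends of $G$. The blocks are the distinct points of this sequence and the nonempty gaps between them.

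The gap $(x_{s+1},x_s)$ has $\rho\le2^{-s}$. If $s$ is the first index at which the point $x_s$ occurs, then $\rho(\{x_s\})\le2^{1-s}$. The same holds on the right, and the middle gap has $\rho\le1$. This gives the first statement.

For a single point take $Z^\pm=Z$. For the gap $(x_1,y_1)$ take $Z^-=[x_2,x_1]$ and $Z^+=[y_1,y_2]$. For the gap $(x_{s+1},x_s)$ take $Z^-=[x_{s+2},x_{s+1}]$, and take $Z^+=[x_s,x_{s-1}]$ if $s\ge2$ and $Z^+=[x_1,y_2]$ if $s=1$. The gaps on the right are treated symmetrically. The second statement follows from $\rho([x_{s+1},x_s])\ge2^{-s-1}$ and $\rho([x_1,y_2])\ge\frac14$.\HF

Let $a_i=f_*(2^i)$, and let $b$ be positive on $Y$ and zero elsewhere. We apply Lemma \ref{lblock} to every $G\in\GG_k$, for every $k$, with $r=q_k'$. All the blocks so obtained cover $Y$. Among those which are maximal for inclusion, choose a minimal subcover $Z_1,Z_2,\dots$, numbered from left to right. For each $Z_t$ fix a pair $(k_t,G_t)$ from which it comes. The sets $Z_t^\pm$ and $\widehat Z_t$ refer to this pair.

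\begin{lem}\label{lcommon}
One has
$$\sum_t\Big(w_{k_t}(I_{G_t}\times Z_t)+N\big(a,b\chi_{\widehat Z_t}\big)\Big)\lesssim N(a,b).$$
\end{lem}
\pr
By Lemma \ref{lblock}, the first terms add up to at most $7W(a,b)$.

Since the cover is minimal, $Z_t\cap Z_{t+2}=\emptyset$. A block which met both $Z_t$ and $Z_{t'}$, with $t'\ge t+4$, would strictly contain $Z_{t+2}$. This contradicts maximality. So every block, from any pair $(k,G)$, meets at most four of the $Z_t$, and these are consecutive.

It follows that the interval $\widehat Z_t$ meets only sets $Z_{t'}$ with $|t-t'|<36$. Hence every block meets at most $74$ of the intervals $\widehat Z_t$. For $G\in\GG_k$, we split $G$ into its own blocks $Z$ and obtain
$$\sum_t\|b\chi_{G\cap\widehat Z_t}\|_{q_k'}\le74\sum_{Z}\|b\chi_Z\|_{q_k'}\lesssim\|b\chi_G\|_{q_k'}.$$
By \eqref{eqcover}, the second terms add up to at most a constant times $W(a,b)$. We conclude by Proposition \ref{plow}.\HF

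The monotonicity is used in the next lemma.

\begin{lem}\label{lmono}
Let $\F$ be monotone, and let $Z$ be a block of $G\in\GG_k$. Put $\la_\s=\max_{j\in Z}2^{(\beta_\s-\beta_k)j}$. Then
$$K_p(a,M\la)\,\|b\chi_Z\|_{q_k'}\lesssim w_k(I_G\times Z)+N\big(a,b\chi_{\widehat Z}\big).$$
\end{lem}
\pr
The norm $K_p(\cdot,M\la)$ is equivalent to the norm of $\Sigma(\Z)$. Take a functional of norm one which norms $a$ for $K_p(\cdot,M\la)$, and let $\f_i$ be the absolute values of its coordinates. For $u\ge0$ put $\f(u)=\sum\f_iu_i$. Then
\begin{equation}\label{eqphi}
\f(u)\le M_\s\la_\s\|u\|_{p_\s}\qquad(\s\in\F).
\end{equation}
By the last statement of Lemma \ref{ldisc}, we also have $K_p(a,M\la)\le\f(a)$. Since $\la_{\s_k}=1$,
$$\f(a\chi_{I_G})\|b\chi_Z\|_{q_k'}\le w_k(I_G\times Z).$$

Let $E$ be the set of integers to the left of $I_G$, and let $\F'=\{\s:\alpha_\s>\alpha_k\}$. By monotonicity, either $\beta_\s\le\beta_k$ for all $\s\in\F'$, or $\beta_\s\ge\beta_k$ for all $\s\in\F'$. Put $Z^*=Z^-$ in the first case and $Z^*=Z^+$ in the second. Let $\psi$ be a positive functional of norm one on $L^{q_k'}(\Z)$, supported in $Z^*$, which norms $b\chi_{Z^*}$. We claim that for every $\s\in\F$ and all finitely supported $u,v\ge0$,
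\begin{equation}\label{eqrank}
\f(u\chi_E)\psi(v)\le2^{10}w_\s(u,v).
\end{equation}

Let $\s\in\F'$. The choice of $Z^*$ gives $\max_{j\in Z^*}2^{(\beta_k-\beta_\s)j}\le1/\la_\s$. By \eqref{eqc0}, $\psi(v)\le4\la_\s^{-1}\|v\|_{q_\s'}$. Together with \eqref{eqphi}, this gives \eqref{eqrank}.

Let $\s\notin\F'$. Then $\ell_k-\ell_\s$ is nondecreasing in the first variable. For each $j\in G$ there is $i'\in I_G$ with $(i',j)\in\G_k^*$, and at this point $\ell_k-\ell_\s\le6$. So $\ell_k-\ell_\s\le6$ on $E\times G$. By \eqref{eqphi} for $\s_k$, the left side of \eqref{eqrank} is at most $w_k(u\chi_E,v\chi_G)$. Now \eqref{eqc2} gives \eqref{eqrank}.

Thus $2^{-10}\f(\cdot\,\chi_E)\psi(\cdot)$ belongs to $\PP$, and
$$\f(a\chi_E)\|b\chi_Z\|_{q_k'}\le4\,\f(a\chi_E)\psi(b\chi_{\widehat Z})\le2^{12}N\big(a,b\chi_{\widehat Z}\big).$$
The integers to the right of $I_G$ are treated in the same way, with $\F'=\{\s:\alpha_\s<\alpha_k\}$.\HF

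\noindent{\bf Proof of Theorem \ref{t3}}\\
Applying $T$ to a decomposition of $f$ shows that (i) implies (v).

Assume (v), and let $\tau,t_0,t_1,\la$ be as in (vi). Let $Z$ be the set of $j$ such that $A_j$ meets $(t_0,t_1)$. If $g=\sum g_\nu$ is a decomposition as in the definition of $K_q(g,\la)$, then $c=\sum P_gg_\nu$. By \eqref{eqc0},
$$\|g_*\|_{L^{q_\tau}(t_0,t_1)}\le\|c\chi_Z\|_{q_\tau}\le\sum_\nu\|\chi_ZP_gg_\nu\|_{q_\tau}\le16\sum_\nu\la_{\s_\nu}\|g_\nu\|_{q_{\s_\nu}}.$$
So (vi) holds with $C_6=16C_5$.

Assume (vi). Let $Z=[j_0,j_1]$ be a block of $G\in\GG_k$, and let $\la$ be as in Lemma \ref{lmono}. We use (vi) with $\tau=\s_k$, $t_0=2^{j_0-1}$ and $t_1=2^{j_1}$. The weight appearing there is at most $2\la$. Since $f=Q_fa$, we get
$$\|c\chi_Z\|_{q_k}\le2\|g_*\|_{L^{q_k}(t_0,t_1)}\le4C_6K_p(a,M\la).$$
By H\"older's inequality and Lemmas \ref{lmono} and \ref{lcommon},
$$\langle c,b\rangle\le\sum_t\|c\chi_{Z_t}\|_{q_{k_t}}\|b\chi_{Z_t}\|_{q_{k_t}'}\lesssim C_6N(a,b).$$
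Lemma \ref{lsep} now gives (i).\HF

\noindent{\bf Proof of Theorem \ref{t1}}\\
The estimates $(p,p,M(p))$ form one monotone elementary family, with $\theta_1=1/p$ and $z_2=0$. So $n=1$, and all the constants are absolute. The first two statements are (i) and (v).

Here $F(x,y)=y+\log\Psi(2^{x-y})$. The intervals of Lemma \ref{l1d} have endpoints $\log u_k$, and the exponents $p_k$ give a net. We have
$$(u_kt_0,u_{k+1}t_1)\subset I_k\big((t_0,t_1)\big),$$
so the third statement implies (iii). Conversely, (ii) implies the third statement, with
$$g_k(t)=C_2^{-1}\int_{u_kt}^{u_{k+1}t}S(t,s)f_*(s)\,ds.$$
\ \HF

\section{The non-monotone case. Three estimates}

\noindent{\bf Proof of Theorem \ref{t4}}\\
Let $d$ be a positive even integer and $R=d\,2^d$. In this proof the indices $i,j$ range over $0,\dots,R-1$. Put
$$v_j=2^{-j/4}\chi_{A_j},\qquad h_j=2^{-3j/4}\chi_{A_j},$$
so that $\int v_jh_j=1$. Define
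$$f_0=2^R\chi_{(0,2^{-R})},\qquad f=f_0+\sum_{i\in d\Z}v_i,\qquad g=d^{-1/4}\sum_jv_j .$$

We first prove (v) with an absolute constant. Let $\la_0,\la_1,\la_2$ be the weights of the estimates $L^2\to L^2$, $L^1\to L^4$ and $L^\infty\to L^\infty$. The norms of $v_j$ in $L^2$, $L^4$ and $L^\infty$ are $2^{j/4}$, $1$ and $2^{-j/4}$. Put
$$\omega_j=\min\big(\la_02^{j/4},\ \la_1,\ \la_22^{-j/4}\big),\qquad\omega=\max_j\omega_j,\qquad H=\{j:\omega_j=\la_1\}.$$
The set $H$ is an interval. If it contains $r$ multiples of $d$, it has at most $d(r+1)$ elements. We place each $v_j$ in a space which realizes $\omega_j$, using $L^4$ when $j\in H$. Outside $H$ the sums are geometric, and $\la_1=\omega$ if $H\ne\emptyset$. Hence
\begin{equation}\label{eqex}
K_q(g,\la)\lesssim\omega+\la_1r^{1/4}.
\end{equation}

On the other hand, for every $h\ge0$,
$$\int fh\le K_p(f,\la)\max\Big(\frac{\|h\|_2}{\la_0},\frac{\|h\|_\infty}{\la_1},\frac{\|h\|_1}{\la_2}\Big).$$
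The choice $h=\chi_{(0,2^{-R})}$ gives
$$K_p(f,\la)\ge\min(\la_02^{R/2},\la_1,\la_22^R)\ge\omega.$$
If $r\ge1$, take also $h=\sum_{j\in H\cap d\Z}h_j$. Then $\int fh=r$ and
$$\|h\|_\infty\le1,\qquad\|h\|_2\lesssim\max_{j\in H}2^{-j/4}\le\frac{\la_0}{\la_1},\qquad\|h\|_1\lesssim\max_{j\in H}2^{j/4}\le\frac{\la_2}{\la_1}.$$
So $K_p(f,\la)\gtrsim\la_1r$. With \eqref{eqex}, this proves $K_q(g,\la)\lesssim K_p(f,\la)$.

Now suppose that $g=Tf$, where $T$ is $C$-admissible. Take
$$h=\sum_{j\in\frac d2+d\Z}h_j.$$
This sum has $2^d$ terms, so $\int gh=d^{-1/4}2^d$. The estimate $L^1\to L^4$ gives
$$\Big|\int h\,Tf_0\Big|\le C\|h\|_{4/3}=C\,2^{3d/4}.$$
The other two estimates give
$$\Big|\int h_j\,Tv_i\Big|\le C\,2^{-i/4-3j/4}\min\big(2^{(i+j)/2},2^j\big)=C\,2^{-|i-j|/4}.$$
Summing over $i\in d\Z$ and $j\in\frac d2+d\Z$, we obtain
$$d^{-1/4}2^d\lesssim C\big(2^{3d/4}+2^d\,2^{-d/8}\big).$$
Thus $C\gtrsim d^{-1/4}2^{d/8}$, which tends to infinity with $d$. Dividing $g$ by an absolute constant, we get $C_5=1$.\HF

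\begin{thebibliography}{99}
\bibitem{AFG} I. Ahmed, A. Fiorenza, A. Gogatishvili, A generalized version of Holmstedt's formula for the $K$-functional, arXiv:2407.01043.
\bibitem{AM} S. Astashkin, M. Milman, Extrapolation: stories and problems, arXiv:2004.03655.
\bibitem{BS} C. Bennett, R. Sharpley, {\it Interpolation of Operators}, Academic Press, 1988.
\bibitem{Ca} A. P. Calder\'on, Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz, Studia Math. 26 (1966), 273--299.
\bibitem{Cw} M. Cwikel, Monotonicity properties of interpolation spaces, Ark. Mat. 14 (1976), 213--236.
\bibitem{CJ} M. Cwikel, S. Janson, Real and complex interpolation methods for finite and infinite families of Banach spaces, Adv. Math. 66 (1987), 234--290.
\bibitem{DF} G. Di Fratta, A. Fiorenza, A direct approach to the duality of grand and small Lebesgue spaces, Nonlinear Anal. 70 (2009), 2582--2592.
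\bibitem{Dm} V. I. Dmitriev, On the interpolation of operators in $L_p$ spaces, Dokl. Akad. Nauk SSSR 260 (1981), 1051--1054.
\bibitem{Do} L. R. Ya. Doktorski, Reiteration formulae for the real interpolation method including $\mathcal L$ or $\mathcal R$ limiting spaces, arXiv:2010.03836.
\bibitem{FS} P. Fern\'andez-Mart\'inez, T. M. Signes, General reiteration theorems for $\mathcal R$ and $\mathcal L$ classes: case of right $\mathcal R$-spaces and left $\mathcal L$-spaces, arXiv:2010.06940.
\bibitem{FFGKR} A. Fiorenza, M. R. Formica, A. Gogatishvili, T. Kopaliani, J. M. Rakotoson, Characterization of interpolation between Grand, small or classical Lebesgue spaces, Nonlinear Anal. 177 (2018), 422--453; arXiv:1709.05892.
\bibitem{FK} A. Fiorenza, G. E. Karadzhov, Grand and small Lebesgue spaces and their analogs, Z. Anal. Anwendungen 23 (2004), 657--681.
\bibitem{Ja} S. Janson, Minimal and maximal methods of interpolation, J. Funct. Anal. 44 (1981), 50--73.
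\bibitem{JM} B. Jawerth, M. Milman, Extrapolation theory with applications, Mem. Amer. Math. Soc. 89 (1991), no. 440.
\bibitem{LS} G. G. Lorentz, T. Shimogaki, Interpolation theorems for the pairs of spaces $(L^p,L^\infty)$ and $(L^1,L^q)$, Trans. Amer. Math. Soc. 159 (1971), 207--221.
\bibitem{Mi} B. S. Mityagin, An interpolation theorem for modular spaces, Mat. Sb. 66 (1965), 473--482.
\bibitem{Ov} V. I. Ovchinnikov, Interpolation orbits in couples of Lebesgue spaces, Funct. Anal. Appl. 39 (2005), 46--56.
\bibitem{Sp} G. Sparr, Interpolation of weighted $L_p$-spaces, Studia Math. 62 (1978), 229--271.
\bibitem{Ya} S. Yano, Notes on Fourier analysis (XXIX): an extrapolation theorem, J. Math. Soc. Japan 3 (1951), 296--305.
\end{thebibliography}

\end{document}
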